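\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}

\title{Statistical estimation of stationary quantum spin systems\\ from a single copy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A translation-invariant state of a quantum spin system on $\Z^d$ is estimated from one copy of a finite part of the system. The error is measured in the specific quantum $W_1$ distance, the quantum version of Ornstein's $\bar d$-distance. A quantum Ornstein--Weiss theorem is proved, which solves a problem raised by De Palma and Trevisan: an explicit estimator based on single-site measurements is consistent exactly for the limits of finitely dependent states. Its risk satisfies an oracle inequality with explicit constants, and a version of it converges almost surely. More generally, a class of ergodic states can be estimated from one copy, by any measurement, if and only if it is separable. For spin chains, a maximum entropy estimator attains a polynomial rate at every finite-range Gibbs state, without knowledge of the interaction, its range or the temperature. The main tool is a bound showing that tomographic inversion, averaged over many blocks, asymptotically does not expand the $W_1$ distance.
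\end{abstract}

\section{Introduction}

The subject of this paper is the estimation of a stationary state of an infinite quantum spin system when a single copy of a finite cube of the system is available for measurement. The error is the specific quantum $W_1$ distance of De Palma and Trevisan \cite{DT}, which is built on the $W_1$ distance of De Palma, Marvian, Trevisan and Lloyd \cite{DMTL}. For classical states it is Ornstein's $\bar d$-distance. It controls the specific entropy and the expectation per site of all Lipschitz observables, on cubes of every size. Convergence of the local marginals controls neither.

Ornstein and Weiss \cite{OW} showed that one estimator, an independent concatenation of empirical blocks, recovers every Bernoulli process in $\bar d$-distance from one sample path. Ornstein and Shields \cite{OS} studied the estimation of the $\bar d$-distance to a given class of processes, and Csisz\'ar and Talata \cite{CT} obtained rates of convergence under conditions on the memory decay. De Palma and Trevisan \cite[Section 13, item 3]{DT} proposed the quantum analogue of this estimation problem.

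Earlier guarantees for tomography in $W_1$ distance use several independent copies and a model of the state, but do not need stationarity. Rouz\'e and Stilck Fran\c{c}a \cite{RF} learn Gibbs states from a known family that satisfies a transportation-cost inequality, as well as outputs of shallow circuits. Onorati et al.\ \cite{ORFW} treat Gibbs states with exponentially decaying correlations. In both cases the number of copies is polylogarithmic in the volume. For arbitrary states, logarithmically many copies suffice in a weaker, local distance \cite{DKP}. Tomography without independence is studied in \cite{FKMO,Za}, where the target is a state of one subsystem conditioned on measurement outcomes. Sources that are asymptotically i.i.d.\ in $W_1$ distance are studied in \cite{GDL}.

Here the quantum problem is solved in every lattice dimension, with one copy and no model. The same measurement is made at each site, a density matrix on a cube of logarithmic volume is computed from the outcomes, and the lattice is tiled with independent copies of it. The expected error is shown to be at most twice that of the best such tiling, plus an explicit vanishing term. Consequently, the estimator is consistent if and only if the state is a limit of finitely dependent states. These states will be called Bernoulli, since for classical processes the condition defines the class of Ornstein and Weiss. They include the Gibbs states and the stationary pure gapped ground states of finite-range chains, and they remain Bernoulli under local noise. If the observed cubes are taken from a random dyadic grid, the convergence is almost sure. The classes of ergodic states that admit any consistent estimator are also determined.

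The classical argument does not carry over. It uses Ornstein's theorem that Bernoulli processes are finitely determined, whose proof rests on couplings and conditioning. Nor is it enough to apply the classical theorem to the outcomes. The linear map that turns outcome distributions back into operators has a norm exponential in the volume of the block, while a Bernoulli state may be approximated by tilings very slowly. The main step of this paper removes that exponential factor from the approximation error. A smooth function of an average over many blocks is nearly affine in each block, and on the affine part the measurement and its inverse cancel exactly.

For chains, rates are obtained from a quantitative quantum version of the theorem of Friedman and Ornstein \cite{FO} on weak Bernoulli processes. Conditioning is replaced by the recovery maps of Fawzi and Renner \cite{FR}, applied successively along the chain as in Kato and Brand\~ao \cite{KB}.

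Section \ref{secstates} introduces the distance and the Bernoulli states, and Section \ref{secest} the estimators. Section \ref{secbounds} states the stability and approximation bounds, and Section \ref{secmain} the estimation results. The bounds on empirical block operators are proved in Section \ref{secblock}, the approximation bounds in Section \ref{secapprox}, and the estimation results in Section \ref{secproofs}. Results quoted from the literature are collected in the Appendix.

\section{Finitely dependent and Bernoulli states}\label{secstates}

Each site of $\Z^d$ carries the Hilbert space $\mathbb C^q$, $q\ge2$. For an operator $X$ on a finite set $\Lambda$ of sites and $\Gamma\subseteq\Lambda$, write $X_\Gamma=\Tr_{\Lambda\setminus\Gamma}X$. A \emph{state} $\omega$ is a consistent family of density matrices $\omega_\Lambda$. It is \emph{stationary} if it is invariant under translations, and \emph{ergodic} if it is an extreme stationary state. The \emph{weak topology} is that of convergence of each $\omega_\Lambda$. Write $\Lambda_n=\{0,\dots,n-1\}^d$ and $\omega_n=\omega_{\Lambda_n}$. Distances in $\Z^d$ are taken in the maximum norm, and logarithms are natural.

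Let $\|\cdot\|_1$ be the trace norm and $\|\cdot\|_2$ the Hilbert--Schmidt norm. The \emph{$W_1$ norm} \cite{DMTL} of a traceless self-adjoint operator $X$ on $\Lambda$ is
\[
\|X\|_W=\frac12\min\Bigl\{\sum_{x\in\Lambda}\|X^{(x)}\|_1:\ X=\sum_{x\in\Lambda}X^{(x)},\ X^{(x)}\text{ self-adjoint},\ \Tr_xX^{(x)}=0\Bigr\}.
\]
Its basic properties are listed in Lemma \ref{lemW}. For two states put
\[
w(\omega,\pi)=\limsup_{n\to\infty}n^{-d}\|\omega_n-\pi_n\|_W .
\]
This is a pseudometric bounded by $1$. If both states are invariant under $k\Z^d$, superadditivity (Lemma \ref{lemW}(c)) gives
\begin{equation}\label{eqsup}
w(\omega,\pi)=\lim_{n\to\infty}n^{-d}\|\omega_n-\pi_n\|_W=\sup_{n\in k\mathbb N}n^{-d}\|\omega_n-\pi_n\|_W .
\end{equation}
On stationary states, $w$ is the \emph{specific quantum $W_1$ distance} of \cite{DT}, and it is a metric.

\begin{definition}
A state $\pi$, not necessarily stationary, is \emph{$r$-dependent} if $\pi_{\Gamma\cup\Gamma'}=\pi_\Gamma\otimes\pi_{\Gamma'}$ whenever the distance of the finite sets $\Gamma,\Gamma'$ exceeds $r$. It is \emph{finitely dependent} if this holds for some $r$. A stationary state $\omega$ is \emph{Bernoulli} if the infimum of $w(\omega,\pi)$ over the finitely dependent states $\pi$ is zero.
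\end{definition}

For a density matrix $\sigma$ on $\Lambda_k$, the \emph{block product} $\sigma^\otimes$ is the tensor product of copies of $\sigma$ on the cubes $kx+\Lambda_k$, $x\in\Z^d$. It is finitely dependent, and by Lemma \ref{lemW}(d),
\begin{equation}\label{eqprod}
w(\sigma^\otimes,\rho^\otimes)=k^{-d}\|\sigma-\rho\|_W .
\end{equation}
The \emph{block approximation error} of a stationary state is $\Delta_k(\omega)=w(\omega,\omega_k^\otimes)$.

\begin{remark}
By Theorem \ref{thclass} below, $\omega$ is Bernoulli if and only if $\Delta_k(\omega)\to0$. For $d=1$ and diagonal states this is almost block independence, which characterizes the Bernoulli processes \cite{Sh1,Sh2}.
\end{remark}

Write $S$ for the von Neumann entropy, $S(A|B)=S(AB)-S(B)$ and $I(A:C|B)=S(C|B)-S(C|AB)$. Let $d=1$ and let $\omega$ be stationary. By strong subadditivity, the \emph{conditional entropies} $h_l(\omega)=S(\omega_{l+1})-S(\omega_l)$ decrease to the \emph{specific entropy} $s(\omega)=\inf_n S(\omega_n)/n$. The memory decay of $\omega$ is described by
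\[
\kappa(l)=h_l(\omega)-s(\omega),\qquad
\beta(r)=\sup_{m\ge1}\bigl\|\omega_{[-m,0)\cup[r,r+m)}-\omega_{[-m,0)}\otimes\omega_{[r,r+m)}\bigr\|_1 .
\]

\section{Estimators}\label{secest}

Fix a measurement on $\mathbb C^q$, that is, finitely many operators $M_y\ge0$ with sum $I$, together with self-adjoint operators $t_y$ of trace one such that
\begin{equation}\label{eqdual}
\sum_y\Tr(M_yX)\,t_y=X\qquad\text{for all }X .
\end{equation}
Put $L=\max_y\|t_y\|_1\ge1$. For any $q$, one can take $q^2$ linearly independent operators $M_y$ and their dual basis. For $q=2$, one can measure a random Pauli matrix; then $M_y=\frac13|y\rangle\langle y|$, $t_y=3|y\rangle\langle y|-I$ and $L=3$.

The measurement is applied once at every site. The outcomes form a random field $Y$ with
\[
\Pr\nolimits_\omega(Y_\Lambda=y)=\Tr(\omega_\Lambda M_y),\qquad M_y=\bigotimes_{x\in\Lambda}M_{y_x}.
\]
A \emph{block} is a translate $B$ of $\Lambda_k$. Its volume is denoted by $b=k^d$. Let $T_B=\bigotimes_{x\in B}t_{Y_x}$, regarded as an operator on $\Lambda_k$. This is the classical shadow of Huang, Kueng and Preskill \cite{HKP}. It belongs to the affine space $\cA$ of self-adjoint operators of trace one on $\Lambda_k$, and $\|T_B\|_2\le\|T_B\|_1\le L^b$.

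\begin{definition}
The \emph{empirical block operator} of disjoint blocks $B_1,\dots,B_N$ is $\hat T=N^{-1}\sum_iT_{B_i}$. The \emph{empirical block state} $\hat\rho$ is the density matrix nearest to $\hat T$ in $\|\cdot\|_2$. The \emph{block estimator} $\hat\omega_{n,k}$ is $\hat\rho^\otimes$, computed from the $N=\lfloor n/k\rfloor^d$ blocks $kx+\Lambda_k$ contained in $\Lambda_n$.
\end{definition}

The projection is the one used in projected least squares tomography \cite{GKKT}. The statistical error will be expressed through
\[
\eps=\eps(b,N)=\frac{b\,(qL)^b}{\sqrt N}.
\]
A sequence of block sides is \emph{admissible} if
\begin{equation}\label{eqadm}
k_n\to\infty\qquad\text{and}\qquad(qL)^{k_n^d}\le n^{d/4}\quad\text{for large }n.
\end{equation}
Then $\eps=O((\log n)^{3/2}n^{-d/4})$, and $\hat\rho$ can be computed in time polynomial in $n$.

For almost sure convergence the observed cubes are chosen as follows. The \emph{random dyadic grid} is a sequence of nested partitions of $\Z^d$, independent of $Y$, whose $j$th member is a uniformly random translate of the partition into the cubes $2^jx+\Lambda_{2^j}$. Let $Q_j\subset(-2^j,2^j)^d$ be the cube of the $j$th partition that contains the origin.

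\begin{definition}
For large $j$, let $K_j$ be the largest power of two with $(qL)^{K_j^d}\le2^{jd/4}$. The \emph{dyadic block estimator} $\tilde\omega_j$ is $\hat\rho^\otimes$, computed from the tiling of $Q_j$ by blocks of side $K_j$.
\end{definition}

\begin{remark}
A stationary estimate is obtained by averaging $\hat\rho^\otimes$ over its translates. By convexity of the norm, this does not increase its distance from a stationary state.
\end{remark}

The last estimator retains the correlations between neighbouring blocks. Maximum entropy estimation within a given Gibbs family is used in \cite{RF}; here no family is specified.

\begin{definition}\label{defME}
Let $d=1$ and $k=\lfloor\log n/(4\log(qL))\rfloor$, and let $\hat T$ be computed from the $\lfloor n/k\rfloor$ consecutive blocks in $\Lambda_n$. The \emph{maximum entropy estimator} $\hat\nu_n$ is a maximizer of $s(\nu)$ over the stationary states with $\|\nu_k-\hat T\|_1\le n^{-1/8}$. If there is no such state, $\hat\nu_n$ is an arbitrary stationary state.
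\end{definition}

The maximum is attained because $s$ is upper semicontinuous and the constraint set is weakly compact.

\section{Stability and approximation bounds}\label{secbounds}

The first result compares the distributions of the empirical block operator under two arbitrary states. The coefficient of the distance is $1$; the exponential dependence on the block volume occurs only in a term that vanishes as $N\to\infty$.

\begin{theorem}\label{thcontr}
Let $\rho,\rho'$ be any density matrices on a union of $N$ disjoint blocks of volume $b$. If $F:\cA\to\mathbb R$ satisfies $|F(X)-F(X')|\le\|X-X'\|_W$, then
\[
\frac1b\bigl|\E_\rho F(\hat T)-\E_{\rho'}F(\hat T)\bigr|\le\frac{\|\rho-\rho'\|_W}{Nb}+3\eps .
\]
\end{theorem}
\begin{proof}
See Section \ref{secblock}.
\end{proof}

The next result describes the Bernoulli states. A \emph{local circuit} consists of finitely many layers, each a tensor product of quantum channels on disjoint sets of uniformly bounded diameter. Interactions are always translation invariant and of finite range.

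\begin{theorem}\label{thclass}
Let $\omega$ be a stationary state.
\begin{enumerate}
\item[(i)] For any $r$-dependent state $\pi$, $\Delta_k(\omega)\le2w(\omega,\pi)+2dr/k$. Hence $\omega$ is Bernoulli if and only if $\Delta_k(\omega)\to0$.
\item[(ii)] If $\omega$ is the image of a Bernoulli state under a local circuit, then $\omega$ is Bernoulli.
\item[(iii)] Let $\omega$ be an equilibrium state of an interaction whose Gibbs states $G_n$ on $\Lambda_n$ satisfy the transportation-cost inequality $\|\rho-G_n\|_W^2\le c\,n^dS(\rho\|G_n)$ for all $n$ and $\rho$, where $S(\cdot\|\cdot)$ is the relative entropy. Then $\Delta_k(\omega)=O(k^{-1/2})$.
\item[(iv)] If $d=1$, then $\Delta_k(\omega)\le4r/k+\beta(r)$ for every $r$. In particular, the Gibbs states at all positive temperatures and the stationary pure gapped ground states of a chain are Bernoulli.
\end{enumerate}
\end{theorem}
\begin{proof}
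See Section \ref{secapprox}.
\end{proof}

For chains, one marginal and the entropy determine the state approximately.

\begin{theorem}\label{thfd}
Let $\omega,\nu$ be stationary states on $\Z$ with $\|\nu_{l+1}-\omega_{l+1}\|_1\le\eta$ and $s(\nu)\ge s(\omega)-\eta$. Then for all integers $0\le r<m$,
\[
w(\omega,\nu)\le\frac{8r}{m}+4\beta(r)+26m\sqrt\delta,\qquad\delta=\kappa(l)+\eta+4\sqrt\eta\log q,
\]
where $\beta$ and $\kappa$ are the coefficients of $\omega$.
\end{theorem}
\begin{proof}
See Section \ref{secapprox}.
\end{proof}

\begin{remark}
If $\beta(r)\to0$, the bound can be made arbitrarily small by choosing $r$, $m$, $l$, $\eta$ in this order. Thus $\omega$ is finitely determined in Ornstein's sense. Whether every Bernoulli state is finitely determined is not decided here, and the consistency results do not need it.
\end{remark}

\section{Statistical estimation of states}\label{secmain}

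The block estimator satisfies an oracle inequality with no assumption beyond stationarity.

\begin{theorem}\label{thoracle}
For any stationary state $\omega$ and $1\le k\le n$,
\[
\E_\omega\,w(\omega,\hat\omega_{n,k})\le2\inf_\sigma w(\omega,\sigma^\otimes)+\frac{5k^d(qL)^{k^d}}{\lfloor n/k\rfloor^{d/2}},
\]
where $\sigma$ runs over the density matrices on $\Lambda_k$.
\end{theorem}
\begin{proof}
See Section \ref{secproofs}.
\end{proof}

The quantum Ornstein--Weiss theorem is the following.

\begin{theorem}\label{thOW}
For any stationary state $\omega$ on $\Z^d$ and any admissible sequence $k_n$, the following are equivalent:
\begin{enumerate}
\item[(i)] $\omega$ is Bernoulli;
\item[(ii)] $\E_\omega\,w(\omega,\hat\omega_{n,k_n})\to0$ as $n\to\infty$;
\item[(iii)] $w(\omega,\tilde\omega_j)\to0$ almost surely as $j\to\infty$.
\end{enumerate}
\end{theorem}
\begin{proof}
See Section \ref{secproofs}.
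\end{proof}

Other classes may be estimated by other methods. A \emph{general estimator} is a sequence of positive operator valued measures on $\Lambda_n$, $n\ge1$, whose outcomes are stationary states, with the Borel $\sigma$-field of the weak topology. This allows adaptive and entangled measurements. It is \emph{consistent} on a class if its $w$-distance from $\omega$ tends to zero in probability for each $\omega$ in the class.

\begin{theorem}\label{thsep}
A class of ergodic states admits a consistent general estimator if and only if it is separable for $w$. In that case there is a consistent estimator that depends only on $Y_{\Lambda_n}$.
\end{theorem}
\begin{proof}
See Section \ref{secproofs}.
\end{proof}

\begin{remark}
Thus entangled measurements do not enlarge the family of classes that can be estimated. The class of all ergodic states cannot be estimated, since the classical ergodic processes are already non-separable \cite{Sh2}.
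\end{remark}

If $d=1$ and $\beta$ decays exponentially, Theorems \ref{thoracle} and \ref{thclass}(iv) give the rate $O(\log\log n/\log n)$ for the largest admissible blocks. The maximum entropy estimator can be much faster.

\begin{theorem}\label{thrate}
Let $\omega$ be a stationary state on $\Z$ with $\beta(r)+\kappa(r)\le Ce^{-ar}$ for all $r$, for some $C,a>0$. Then
\[
\E_\omega\,w(\omega,\hat\nu_n)=O(n^{-\gamma}\log n),\qquad\gamma=\min\Bigl\{\frac1{64},\frac{a}{16\log(qL)}\Bigr\}.
\]
The assumption holds for the Gibbs state of every finite-range interaction at every positive temperature.
\end{theorem}
\begin{proof}
See Section \ref{secproofs}.
\end{proof}

\begin{remark}
The estimator does not depend on $a$ or $C$. The exponent $\gamma$ and the block volume allowed by (\ref{eqadm}) are not claimed to be optimal.
\end{remark}

\section{Empirical block operators}\label{secblock}

This section proves Theorem \ref{thcontr} and a maximal version of it. Throughout, $\alpha=b\,q^{b/2}$. By Lemma \ref{lemW}(a), traceless self-adjoint operators on a block satisfy
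\begin{equation}\label{eqnorms}
\|V\|_W\le b\|V\|_1\le\alpha\|V\|_2 .
\end{equation}
Let $\tau=q^{-b}I$. It is the orthogonal projection of $T_B$ on the multiples of $I$, so $\|T_B-\tau\|_2\le L^b$.

For a real function $g$ of the outcomes on a finite set $\Lambda$, and $x\in\Lambda$, define the seminorm
\[
\partial_xg=2\sup\Bigl\{\Bigl|\sum_yg(y)\Tr(M_yX)\Bigr|:\ X\text{ self-adjoint on }\Lambda,\ \Tr_xX=0,\ \|X\|_1\le1\Bigr\}.
\]
It measures the dependence of the observable $\sum_yg(y)M_y$ on the site $x$, as in \cite{DMTL}. It can be much smaller than the oscillation of $g$ in $y_x$.

\begin{lemma}\label{lemder}
\begin{enumerate}
\item[(a)] $\partial_x$ vanishes on constants, and $\partial_xg\le2\max|g|$.
\item[(b)] If $x\in B\subseteq\Lambda$, then $\partial_xg\le\max_z\partial_xg(\cdot,z)$, where $z$ runs over the outcomes on $\Lambda\setminus B$ and $g(\cdot,z)$ is a function of the outcomes on $B$.
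\item[(c)] If $B$ is a block, $x\in B$, and $\varphi$ is a linear functional with $|\varphi(V)|\le\|V\|_W$, then $\partial_x\varphi(T_B-\tau)\le1$.
\item[(d)] $|\E_\rho g-\E_{\rho'}g|\le\|\rho-\rho'\|_W\max_x\partial_xg$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $X$ be as in the definition of $\partial_x$. Part (a) follows from $\Tr X=0$ and $\sum_y|\Tr(M_yX)|\le\|X\|_1$.

For (b), put $X_z=\Tr_{\Lambda\setminus B}(M_zX)$. These operators are self-adjoint and $\Tr_xX_z=0$. Splitting $X$ into its positive and negative parts gives $\sum_z\|X_z\|_1\le\|X\|_1$. The sum in the definition equals $\sum_z\sum_{y}g(y,z)\Tr(M_yX_z)$, and the claim follows.

In (c), the tensor power of (\ref{eqdual}) and $\Tr X=0$ show that the sum equals $\varphi(X)$. Since $\Tr_xX=0$, we have $|\varphi(X)|\le\|X\|_W\le\frac12\|X\|_1$.

For (d), apply the definition of $\partial_x$ to each term of an optimal decomposition of $\rho-\rho'$.
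\end{proof}

\begin{lemma}\label{lemsmooth}
For $F$ as in Theorem \ref{thcontr}, there is a function $f$ of the outcomes on the $N$ blocks with the following properties.
\begin{enumerate}
\item[(a)] $|f-NF(\hat T)|\le N\eps$. If $F$ is convex, then $f\ge NF(\hat T)$.
\item[(b)] Changing the outcomes in one block changes $f$ by at most $b(qL)^b=\eps\sqrt N$.
\item[(c)] If $B$ is one of the blocks, $x\in B$, and the outcomes outside $B$ are fixed, then $\partial_xf\le1+\eps$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $Z$ be a standard Gaussian vector in the space of traceless self-adjoint operators on $\Lambda_k$, with the Hilbert--Schmidt inner product. The dimension is less than $q^{2b}$, so $\E\|Z\|_2\le q^b$. Put
\[
\zeta=\frac{L^b}{q^{b/2}\sqrt N},\qquad F_\zeta(X)=\E F(X+\zeta Z),\qquad f=NF_\zeta(\hat T).
\]
By (\ref{eqnorms}), $|F_\zeta-F|\le\zeta\alpha q^b=\eps$. With Jensen's inequality this gives (a). The function $F_\zeta$ is smooth and $1$-Lipschitz for $\|\cdot\|_W$. Two values of $T_B$ differ by at most $2bL^b\le b(qL)^b$ in this norm, which gives (b).

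The derivative of $F$ exists almost everywhere and satisfies $|F'(X)V|\le\alpha\|V\|_2$. Gaussian integration by parts yields
\[
|F_\zeta''(X)(V,V)|=\zeta^{-1}\bigl|\E[\langle Z,V\rangle\,F'(X+\zeta Z)V]\bigr|\le\zeta^{-1}\alpha\|V\|_2^2 .
\]
The point $X_0=\hat T-(T_B-\tau)/N\in\cA$ does not depend on the outcomes in $B$. Taylor's formula at $X_0$ gives
\[
f=NF_\zeta(X_0)+F_\zeta'(X_0)(T_B-\tau)+e,\qquad|e|\le\frac{\alpha L^{2b}}{2\zeta N}=\frac\eps2 .
\]
The functional $F_\zeta'(X_0)$ is bounded by $\|\cdot\|_W$. Lemma \ref{lemder}(a) and (c) now give (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thcontr}]
By Lemmas \ref{lemsmooth}(c) and \ref{lemder}(b), $\partial_xf\le1+\eps$ for every $x$. By Lemmas \ref{lemder}(d) and \ref{lemsmooth}(a),
\[
|\E_\rho F(\hat T)-\E_{\rho'}F(\hat T)|\le(1+\eps)\frac{\|\rho-\rho'\|_W}{N}+2\eps .
\]
The claim follows from $\|\rho-\rho'\|_W\le Nb$.
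\end{proof}

The next lemma is a standard martingale estimate; see \cite{Za} for its use in tomography of dependent sources.

\begin{lemma}\label{lemproj}
For any state of the $N$ blocks, $\E\|\hat T-\hat\rho\|_W\le\eps$. For the state $\sigma^{\otimes N}$, also $\E\|\hat T-\sigma\|_W\le\eps$.
\end{lemma}
\begin{proof}
By (\ref{eqdual}), the conditional expectation $\rho_i$ of $T_{B_i}$, given the outcomes on $B_1,\dots,B_{i-1}$, is the conditional state of $B_i$. Thus $\bar\rho=N^{-1}\sum_i\rho_i$ is a density matrix. The differences $T_{B_i}-\rho_i$ are orthogonal in mean square, so $\E\|\hat T-\bar\rho\|_2^2\le L^{2b}/N$. Always $\|\hat T-\hat\rho\|_2\le\|\hat T-\bar\rho\|_2$, and in the product case $\bar\rho=\sigma$. Both claims follow from (\ref{eqnorms}).
\end{proof}

For the maximal inequality, put $b_j=K_j^d$, $N_j=2^{jd}/b_j$ and $\eps_j=\eps(b_j,N_j)$. Then $b_j=O(j)$ and $\eps_j\le b_j^{3/2}2^{-jd/4}$. For a cube $Q$ of side $2^j$, let $\hat T_Q$ be computed from its tiling by blocks of side $K_j$. The proof follows the usual dyadic covering argument, with the maximum replaced by a smooth function to which Lemma \ref{lemder} applies.

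\begin{proposition}\label{propmax}
Let $\omega$ be stationary and let $\pi$ be a block product whose block side $m$ is a power of two. For cubes $Q$ of side $2^j$ put $D(Q)=b_j^{-1}\|\hat T_Q-\pi_{K_j}\|_W$. Then for any $\lambda>0$,
\[
\Pr\nolimits_\omega\Bigl(\limsup_{j\to\infty}D(Q_j)>\lambda\Bigr)\le\frac{w(\omega,\pi)}\lambda .
\]
\end{proposition}
\begin{proof}
Fix $j_0$ with $K_{j_0}\ge m$, and let
\[
c_j=\sum_{i=j_0}^j2b_i^2\eps_i,\qquad c=\lim_{j\to\infty}c_j .
\]
Then $c\to0$ as $j_0\to\infty$. Consider first the non-random cubes $Q=2^jx+\Lambda_{2^j}$ of levels $j\ge j_0$. Let $f_Q$ be the function of Lemma \ref{lemsmooth} for the convex function $F(X)=\|X-\pi_{K_j}\|_W$, so that $f_Q\ge|Q|D(Q)\ge0$. At level $j_0$ put $g_Q=f_Q$. At level $j>j_0$ put
\[
u_Q=\sum_{Q'}g_{Q'},\qquad g_Q=\theta_j\log\bigl(e^{f_Q/\theta_j}+e^{u_Q/\theta_j}\bigr),\qquad\theta_j=N_j\eps_j,
\]
where $Q'$ runs over the subcubes of $Q$ of level $j-1$. Then
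\begin{equation}\label{eqsoft}
\max\{f_Q,u_Q\}\le g_Q\le f_Q+u_Q+\theta_j .
\end{equation}

Let $A_j=b_j(qL)^{b_j}=\eps_j\sqrt{N_j}$, a non-decreasing sequence. Changing one outcome changes $g_Q$, at level $j$, by at most $A_j$. This follows by induction from Lemma \ref{lemsmooth}(b), because only one term of $u_Q$ is affected and $g_Q$ is a $1$-Lipschitz function of $(f_Q,u_Q)$ for the maximum norm.

We claim that if $Q$ has level $j$, $B$ is one of its blocks of side $K_j$, $x\in B$, and the outcomes outside $B$ are fixed, then
\begin{equation}\label{eqclaim}
\partial_xg_Q\le1+c_j .
\end{equation}
For $j=j_0$ this is Lemma \ref{lemsmooth}(c). Let $j>j_0$. As the outcomes in $B$ vary, $f_Q-u_Q$ varies by at most $2b_jA_j$. Write $g_Q=u_Q+\theta_j\psi((f_Q-u_Q)/\theta_j)$ with $\psi(z)=\log(1+e^z)$. Here $0\le\psi'\le1$ and $0\le\psi''\le\frac14$. Expansion at one fixed value of the outcomes in $B$ gives
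\[
g_Q=\text{const}+pf_Q+(1-p)u_Q+e,\qquad|e|\le\frac{(2b_jA_j)^2}{8\theta_j}=\frac{b_j^2\eps_j}2,
\]
where $p\in[0,1]$ does not depend on the outcomes in $B$. By Lemma \ref{lemsmooth}(c), $\partial_xf_Q\le1+\eps_j$. The block of side $K_{j-1}$ containing $x$ lies in $B$ and in a single subcube $Q'$. Lemma \ref{lemder}(b), applied to this smaller block, and the induction hypothesis give $\partial_xu_Q\le1+c_{j-1}$. Hence $\partial_xg_Q\le1+c_{j-1}+\eps_j+b_j^2\eps_j$, which proves (\ref{eqclaim}).

Now let $Q=\Lambda_{2^J}$. By Lemmas \ref{lemsmooth}(a) and \ref{lemproj}, $\E_\pi f_{Q'}\le2N_j\eps_j$ for cubes $Q'$ of level $j$. Iterating the upper bound in (\ref{eqsoft}) gives $\E_\pi g_Q\le3|Q|\sum_{j\ge j_0}\eps_j\le2c|Q|$. Therefore (\ref{eqclaim}), Lemma \ref{lemder}(b), (d) and (\ref{eqsup}) yield
\[
\E_\omega g_Q\le2c|Q|+(1+c)\,w(\omega,\pi)|Q|\le(w(\omega,\pi)+3c)|Q| .
\]
Call a dyadic subcube $Q'\subseteq Q$ of level at least $j_0$ bad if $D(Q')>\lambda$. The maximal bad cubes are disjoint. By the lower bound in (\ref{eqsoft}), $g_Q$ is at least the sum of $f_{Q'}$ over them. So the bad cubes cover at most $g_Q/\lambda$ sites.

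In the random grid, the position of the origin within $Q_J$ is uniform and determines $Q_{j_0},\dots,Q_J$. By stationarity, the expected fraction of $Q$ covered by bad cubes equals the probability on the left of
\[
\Pr\nolimits_\omega\Bigl(\max_{j_0\le j\le J}D(Q_j)>\lambda\Bigr)\le\frac{w(\omega,\pi)+3c}\lambda .
\]
Let $J\to\infty$ and then $j_0\to\infty$.
\end{proof}

\section{Approximation bounds proofs}\label{secapprox}

This section proves Theorems \ref{thclass} and \ref{thfd}. Both use the following bound.

\begin{proposition}\label{proptel}
For any stationary state $\nu$ on $\Z$ and $0\le r<m$,
\[
\Delta_m(\nu)\le\frac{4r}m+\sup_n\bigl\|\nu_{[-n,0)\cup[r,m)}-\nu_{[-n,0)}\otimes\nu_{[r,m)}\bigr\|_1 .
\]
\end{proposition}
\begin{proof}
Denote the supremum by $v$. Let $\Gamma_i=[im+r,(i+1)m)$ for $0\le i<N$, and let $\Gamma$ be their union. The operator $X=\nu_{Nm}-\nu_m^{\otimes N}$ satisfies
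\[
X_\Gamma=\sum_{i=1}^{N-1}\bigl(\nu_{\Gamma_0\cup\dots\cup\Gamma_i}-\nu_{\Gamma_0\cup\dots\cup\Gamma_{i-1}}\otimes\nu_{\Gamma_i}\bigr)\otimes\nu_{\Gamma_{i+1}}\otimes\dots\otimes\nu_{\Gamma_{N-1}} .
\]
The $i$th term has trace norm at most $v$ and zero partial trace over $\Gamma_i$. By Lemma \ref{lemW}(a), $\|X_\Gamma\|_W\le Nmv$. By Lemma \ref{lemW}(e), $\|X\|_W\le Nmv+4Nr$. Divide by $Nm$ and use (\ref{eqsup}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thclass}]
(i) We may assume $r<k$. Let $n$ be a multiple of $k$ and let $\pi'=\bigotimes_B\pi_B$, where $B$ runs over the blocks $kx+\Lambda_k\subseteq\Lambda_n$. The density matrices $\pi_n$ and $\pi'$ have the same marginal on the union of the cubes $kx+\Lambda_{k-r}$. At most $drn^d/k$ sites lie outside this union, so $\|\pi_n-\pi'\|_W\le2drn^d/k$ by Lemma \ref{lemW}(a). By Lemma \ref{lemW}(d) and (c),
\[
\|\pi'-(\omega_k^\otimes)_n\|_W=\sum_B\|\pi_B-\omega_B\|_W\le\|\pi_n-\omega_n\|_W .
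\]
The triangle inequality gives the bound. The equivalence follows because $\omega_k^\otimes$ is finitely dependent.

(ii) For a local circuit $\Phi$ there is a radius $R$ such that the output on a finite set $\Lambda$ is the image, under a channel $\Phi_\Lambda$, of the input on the $R$-neighbourhood of $\Lambda$. For two sets at distance greater than $2R$, the channel of their union is the tensor product of their channels. Hence $\Phi$ maps $r$-dependent states to $(r+2R)$-dependent states. If $\Tr_xX=0$, then the partial trace of $\Phi_\Lambda(X)$ over the sites within distance $R$ of $x$ vanishes. So Lemma \ref{lemW}(a), applied to each term of a decomposition, gives $\|\Phi_\Lambda(X)\|_W\le2(2R+1)^d\|X\|_W$ for all traceless self-adjoint $X$; this light-cone argument is from \cite{DMTL}. By Lemma \ref{lemW}(e), the boundary layer of $\Lambda_n$ contributes $o(n^d)$. Thus $\Phi$ is Lipschitz for $w$, and (ii) follows.

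(iii) With $H_n$ the Hamiltonian on $\Lambda_n$ divided by the temperature,
\[
S(\rho\|G_n)=-S(\rho)+\Tr(\rho H_n)+\log\Tr e^{-H_n}.
\]
For $\rho=\omega_n$ this is $o(n^d)$, by the variational definition of an equilibrium state. Let $n$ be a multiple of $k$. Replacing $\omega_n$ by $(\omega_k^\otimes)_n$ does not decrease the entropy, by subadditivity. It changes the energy by $O(n^d/k)$, since only the terms meeting more than one block are affected. Apply the assumed inequality to both states and use the triangle inequality.

(iv) The bound is trivial for $r\ge k$ and follows from Proposition \ref{proptel} for $r<k$. The examples have $\beta(r)\to0$ by Lemma \ref{lemchains}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thfd}]
We may assume $\delta\le1$. Let $\mu=(\omega+\nu)/2$. By Lemma \ref{lemAFW}, $h_l(\nu)$ and $h_l(\mu)$ are at most $s(\omega)+\kappa(l)+4\sqrt\eta\log q$. All $h_n(\nu)$ and $h_n(\omega)$ are at least $s(\omega)-\eta$. Hence for $n\ge l$,
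\begin{equation}\label{eqdelta}
h_l(\nu)-h_n(\nu)\le\delta,\qquad h_l(\mu)-\tfrac12\bigl(h_n(\omega)+h_n(\nu)\bigr)\le\delta .
\end{equation}

First, the closeness of the marginals is extended to longer intervals. For $n\ge l$, add a classical bit and consider
\[
\xi=\tfrac12|0\rangle\langle0|\otimes\omega_{n+1}+\tfrac12|1\rangle\langle1|\otimes\nu_{n+1}.
\]
Let $C$ be the last site, $B$ the $l$ sites before it, and $A$ the remaining sites together with the bit. The second inequality in (\ref{eqdelta}) says that $I(A:C|B)_\xi\le\delta$. Lemma \ref{lemFR} gives one channel $\mathcal R$ from $B$ to $BC$ with
\[
\|\omega_{n+1}-\mathcal R(\omega_n)\|_1+\|\nu_{n+1}-\mathcal R(\nu_n)\|_1\le4\sqrt\delta .
\]
Channels contract the trace norm, so $\|\omega_{n+1}-\nu_{n+1}\|_1\le\|\omega_n-\nu_n\|_1+4\sqrt\delta$. After $m$ steps,
\begin{equation}\label{eqlong}
\|\omega_{l+m}-\nu_{l+m}\|_1\le\eta+4m\sqrt\delta\le5m\sqrt\delta .
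\end{equation}

Next, the mixing of $\omega$ is transferred to $\nu$. Let $n\ge l$, $A=[-n,-l)$, $B=[-l,0)$ and $\Gamma=[r,m)$. By strong subadditivity and (\ref{eqdelta}),
\[
I(A:\Gamma|B)_\nu\le I(A:[0,m)\,|B)_\nu=\sum_{i=0}^{m-1}\bigl(h_{l+i}(\nu)-h_{n+i}(\nu)\bigr)\le m\delta .
\]
So there is a channel $\mathcal R'$ from $B$ to $AB$ with $\|\nu_{AB\Gamma}-\mathcal R'(\nu_{B\Gamma})\|_1\le2\sqrt{m\delta}$. By (\ref{eqlong}), $\|\nu_{B\Gamma}-\omega_B\otimes\omega_\Gamma\|_1\le5m\sqrt\delta+\beta(r)$. Therefore $\nu_{AB\Gamma}$ is within $7m\sqrt\delta+\beta(r)$ of the product $\mathcal R'(\omega_B)\otimes\omega_\Gamma$. The same bound holds for the two marginals, so
\[
\|\nu_{AB\Gamma}-\nu_{AB}\otimes\nu_\Gamma\|_1\le21m\sqrt\delta+3\beta(r).
\]
Proposition \ref{proptel} now gives
\[
\Delta_m(\nu)\le\frac{4r}m+21m\sqrt\delta+3\beta(r),\qquad\Delta_m(\omega)\le\frac{4r}m+\beta(r).
\]
Finally, $w(\omega_m^\otimes,\nu_m^\otimes)\le5m\sqrt\delta$ by (\ref{eqprod}), (\ref{eqnorms}) and (\ref{eqlong}). Adding the three bounds proves the theorem.
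\end{proof}

\section{State estimation proofs}\label{secproofs}

\begin{proof}[Proof of Theorem \ref{thoracle}]
Fix $\sigma$. Apply Theorem \ref{thcontr} to $F(X)=\|X-\sigma\|_W$ and to the marginals of $\omega$ and $\sigma^\otimes$ on $\Lambda_{k\lfloor n/k\rfloor}$. With (\ref{eqsup}) and the second claim of Lemma \ref{lemproj}, this gives
\[
b^{-1}\E_\omega\|\hat T-\sigma\|_W\le w(\omega,\sigma^\otimes)+4\eps .
\]
By (\ref{eqprod}),
\begin{equation}\label{eqtri}
w(\omega,\hat\rho^\otimes)\le w(\omega,\sigma^\otimes)+b^{-1}\|\hat T-\sigma\|_W+b^{-1}\|\hat T-\hat\rho\|_W .
\end{equation}
The last term has expectation at most $\eps$ by Lemma \ref{lemproj}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thOW}]
Both estimators take finitely dependent values, so each of (ii) and (iii) implies (i). Let $\omega$ be Bernoulli. Then $\Delta_k(\omega)\to0$ by Theorem \ref{thclass}(i), and (ii) follows from Theorem \ref{thoracle} and (\ref{eqadm}).

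For (iii), let $m$ be a power of two and $\pi=\omega_m^\otimes$. If $K_j\ge m$, then $\pi=(\pi_{K_j})^\otimes$, and (\ref{eqtri}) gives
\[
w(\omega,\tilde\omega_j)\le\Delta_m(\omega)+D(Q_j)+e_j,\qquad e_j\ge0,\quad\E_\omega e_j\le\eps_j .
\]
Since $\sum_j\eps_j<\infty$, we have $e_j\to0$ almost surely. By Proposition \ref{propmax},
\[
\Pr\nolimits_\omega\Bigl(\limsup_{j\to\infty}w(\omega,\tilde\omega_j)>\Delta_m(\omega)+\lambda\Bigr)\le\frac{\Delta_m(\omega)}\lambda .
\]
Let $m\to\infty$ and then $\lambda\to0$.
\end{proof}

For Theorem \ref{thsep}, the distance to a known state is estimated first. This step is a quantum form of the $\bar d$-recognition of Ornstein and Shields \cite{OS}.

\begin{proposition}\label{propdist}
For every ergodic state $\pi$ there are functions $D_n^\pi$ of $Y_{\Lambda_n}$ such that $\E_\omega|D_n^\pi-w(\omega,\pi)|\to0$ for every ergodic state $\omega$.
\end{proposition}
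\begin{proof}
Let $\hat T$ be computed from $\Lambda_n$ with an admissible side $k=k_n$. For an operator $X$ on $\Lambda_k$ and $l\le k$, let $X^{[l]}$ be the average of its marginals on the $(k-l+1)^d$ translates of $\Lambda_l$ in $\Lambda_k$. These translates split into at most $l^d$ families of disjoint cubes. By Lemma \ref{lemW}(c), for $X,X'\in\cA$,
\begin{equation}\label{eqlocal}
k^{-d}\|X-X'\|_W\ge(1-l/k)^d\,l^{-d}\|X^{[l]}-(X')^{[l]}\|_W .
\end{equation}

An ergodic state satisfies $n^{-d}\sum_{x\in\Lambda_n}\omega(UV_x)\to\omega(U)\omega(V)$ for local observables $U,V$, where $V_x$ is the translate of $V$ \cite[Section 4.3]{BR}. Applied to the operators $M_y$, this shows that the field $Y$ is ergodic. Since $\Tr t_y=1$, the operator $\hat T^{[l]}$ is the average of $\bigotimes_{z\in x+\Lambda_l}t_{Y_z}$ over a fraction $1-o(1)$ of the points $x\in\Lambda_n$. For fixed $l$ the terms are bounded and have mean $\omega_l$. By the mean ergodic theorem, $\hat T^{[l]}\to\omega_l$ in probability under any ergodic $\omega$.

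In particular, $l_n\le k_n$ can be chosen to tend to infinity so slowly that the set
\[
\mathcal K_n=\{X\in\cA:\ \|X^{[l]}-\pi_l\|_W\le1/l_n\text{ for all }l\le l_n\}
\]
satisfies $\Pr_\pi(\hat T\in\mathcal K_n)\to1$. The set contains $\pi_k$. Define
\[
D_n^\pi=\min\Bigl\{1,\ k^{-d}\inf_{X\in\mathcal K_n}\|\hat T-X\|_W\Bigr\}.
\]
Then $\E_\pi D_n^\pi\to0$, and $k^dD_n^\pi$ is a $1$-Lipschitz function of $\hat T$. Theorem \ref{thcontr} and (\ref{eqsup}) give
\[
\limsup_{n\to\infty}\E_\omega D_n^\pi\le w(\omega,\pi).
\]
On the other hand, by (\ref{eqlocal}), for each fixed $l$ the variable $D_n^\pi$ is bounded below by a quantity that tends to $l^{-d}\|\omega_l-\pi_l\|_W$ in probability under $\omega$. Letting $l\to\infty$ gives $\E_\omega(w(\omega,\pi)-D_n^\pi)_+\to0$. The two bounds imply the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thsep}]
Let $\pi^1,\pi^2,\dots$ be dense in the class. For $h\ge1$, let $\pi^{n,h}$ be the first $\pi^i$ with $i\le n$ and $D_n^{\pi^i}<2^{-h}$, or $\pi^1$ if there is none. Fix $\omega$ in the class and fix $h$. Some $i^*$ has $w(\omega,\pi^{i^*})<2^{-h}$. Proposition \ref{propdist}, applied to the finitely many indices $i\le i^*$, shows that with probability tending to one,
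\begin{equation}\label{eqlevel}
w(\omega,\pi^{n,h})\le2^{1-h}.
\end{equation}
Let $H$ be the largest integer in $[1,n]$ such that $w(\pi^{n,h},\pi^{n,h+1})\le2^{2-h}$ for all $h<H$, and take $\pi^{n,H}$ as the estimate. If $n\ge h_0$ and (\ref{eqlevel}) holds for all $h\le h_0$, then $H\ge h_0$ and
\[
w(\omega,\pi^{n,H})\le2^{1-h_0}+\sum_{h\ge h_0}2^{2-h}=10\cdot2^{-h_0}.
\]
As $h_0$ is arbitrary, the estimator is consistent.

Conversely, a non-separable class contains, for some $\lambda>0$, uncountably many states at mutual distances greater than $2\lambda$. The closed balls of radius $\lambda$ around them are disjoint, and they are weakly closed by (\ref{eqsup}). If $\mathcal M_n$ is the measure defining a general estimator, then $\Tr\mathcal M_n(\cdot)$ is a finite measure. So only countably many of the balls have a non-zero value of $\mathcal M_n$ for some $n$. At the centre of any other ball, the error exceeds $\lambda$ with probability one for every $n$.
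\end{proof}

\begin{proof}[Proof of Theorem \ref{thrate}]
Let $k$ be as in Definition \ref{defME} and $N=\lfloor n/k\rfloor$. The joint distribution of the outcomes on the blocks $B_i$ and $B_{i+t}$, $t\ge1$, is within $\beta((t-1)k)$ of the product of its marginals in $\ell^1$ norm. Since $|\langle T_{B_i},T_{B_{i+t}}\rangle|\le L^{2k}$ and $\E_\omega T_{B_i}=\omega_k$,
\[
\E_\omega\|\hat T-\omega_k\|_2^2\le\frac{L^{2k}}N\Bigl(1+2\sum_{r\ge0}\beta(r)\Bigr).
\]
Using $\|\cdot\|_1\le q^{k/2}\|\cdot\|_2$ and $(qL)^k\le n^{1/4}$, we get $\E_\omega\|\hat T-\omega_k\|_1=O(n^{-1/4}\sqrt{\log n})$. Thus, outside an event of probability $O(n^{-1/8}\sqrt{\log n})$, the state $\omega$ satisfies the constraint in Definition \ref{defME}. In that case $s(\hat\nu_n)\ge s(\omega)$, and the marginals of $\hat\nu_n$ and $\omega$ on $k$ sites differ by at most $2n^{-1/8}$.

Apply Theorem \ref{thfd} with $l=k-1$ and $\eta=2n^{-1/8}$. Then $\delta=O(n^{-4\gamma})$. The choice $r=\lceil a^{-1}\log n\rceil$, $m=\lceil n^\gamma\rceil$ gives $w(\omega,\hat\nu_n)=O(n^{-\gamma}\log n)$. On the exceptional event use $w\le1$. The assertion about Gibbs states is Lemma \ref{lemchains}(a).
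\end{proof}

\appendix
\section{Appendix}

\begin{lemma}\label{lemW}
Let $X$ be a traceless self-adjoint operator on $\Lambda$, let $\Gamma\subseteq\Lambda$, and let $\rho,\sigma,\rho',\sigma'$ be density matrices, the first two on $\Lambda$ and the last two on a set disjoint from $\Lambda$.
\begin{enumerate}
\item[(a)] If $\Tr_\Gamma X=0$, then $\|X\|_W\le|\Gamma|\,\|X\|_1$.
\item[(b)] $\|\rho-\sigma\|_W\le|\Lambda|$.
\item[(c)] For disjoint sets $\Gamma_i\subseteq\Lambda$, $\sum_i\|X_{\Gamma_i}\|_W\le\|X\|_W$.
\item[(d)] $\|\rho\otimes\rho'-\sigma\otimes\sigma'\|_W=\|\rho-\sigma\|_W+\|\rho'-\sigma'\|_W$.
\item[(e)] $\|X\|_W\le\|X_\Gamma\|_W+2|\Lambda\setminus\Gamma|\,\|X\|_1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Parts (a)--(d) are proved in \cite{DMTL}. For (e), let $\chi$ be any density matrix on $\Lambda\setminus\Gamma$. The definition gives $\|X_\Gamma\otimes\chi\|_W\le\|X_\Gamma\|_W$, and (a) applies to $X-X_\Gamma\otimes\chi$ with the set $\Lambda\setminus\Gamma$.
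\end{proof}

\begin{lemma}\label{lemAFW}
For density matrices $\rho,\sigma$ on $AB$ with $\dim A=q\ge2$,
\[
|S(A|B)_\rho-S(A|B)_\sigma|\le4\|\rho-\sigma\|_1^{1/2}\log q .
\]
\end{lemma}
\begin{proof}
With $t=\frac12\|\rho-\sigma\|_1$, Winter \cite{Wi} proves the bound $2t\log q+(1+t)H_2(t/(1+t))$, where $H_2$ is the binary entropy. Use $H_2(p)\le2\sqrt{p(1-p)}\log2$ and $t\le1$.
\end{proof}

\begin{lemma}\label{lemFR}
For any density matrix $\rho$ on $ABC$ there is a channel $\mathcal R$ from $B$ to $BC$ with $\|\rho-\mathcal R(\rho_{AB})\|_1\le2\sqrt{I(A:C|B)_\rho}$.
\end{lemma}
\begin{proof}
Fawzi and Renner \cite{FR} give a channel with root fidelity at least $e^{-I(A:C|B)/2}$. The Fuchs--van de Graaf inequality converts this into the stated bound.
\end{proof}

\begin{lemma}\label{lemchains}
Consider a translation-invariant finite-range interaction on $\Z$.
\begin{enumerate}
\item[(a)] Its Gibbs state at any positive temperature satisfies $\beta(r)+\kappa(r)\le Ce^{-ar}$ for some $C,a>0$.
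\item[(b)] Let $\omega$ be a stationary pure ground state whose GNS Hamiltonian has a simple, isolated lowest eigenvalue. Then $\beta(r)\to0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Split a finite interval into consecutive intervals $A,B,C$. In its Gibbs state, the mutual information $I(A:C)$ \cite{BCP} and the conditional mutual information $I(A:C|B)$ \cite{Ku} decay exponentially in $|B|$, uniformly in $|A|$ and $|C|$. Neither increases when sites of $A$ or $C$ are discarded. So the bounds pass to the infinite-volume Gibbs state, which is the weak limit of the finite-volume ones \cite{Ar}. Pinsker's inequality bounds $\beta$. The bound on $\kappa$ follows since $\kappa(l)$ is the limit of $I(A:C|B)$ with $|B|=l$, $|C|=1$ and $|A|\to\infty$.

(b) By Matsui \cite{Ma}, $\omega$ is quasi-equivalent to the product of its restrictions to the two half-lines. Quasi-equivalent factor states, restricted to the complement of $[-r,r]$, have norm distance tending to zero as $r\to\infty$ \cite[Corollary 2.6.11]{BR}. By stationarity, $\beta(r)\to0$.
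\end{proof}

\end{document}
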